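\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\pf}{\noindent\mbox{\sc Proof. \,\,}}
\newcommand{\qed}{\null\hfill\rule{2mm}{2mm}\medskip}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}

\begin{document}

\title{{\Large\bf Determinant bounds for the size of Diophantine $m$-tuples}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a nonzero integer $n$, let $M_n$ be the largest size of a set of positive
integers in which $ab+n$ is a square for all distinct $a,b$. We show that a
single prime factor of $n$ controls $M_n$: if $p$ divides $n$ exactly to an odd
power, then $M_n<4\log|n|/\log p+30$. Hence $M_n<4\omega(n)+30$ for squarefree
$n$. We also prove that $M_n\le 20$ if $|n|$ is prime, that $M_n\le 15$ if
$|n|\le 400$, and that $M_n<\log_2|n|+30$ for every $n$. We do not obtain a bound
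independent of $n$.
\end{abstract}

\footnotetext{{\it 2020 Mathematics Subject Classification.} Primary 11D09, 11D45;
Secondary 11J68.

{\it Key words.} Diophantine $m$-tuple, determinant method, gap principle,
simultaneous approximation}

\section{Introduction}

A set $S$ of positive integers has the property $D(n)$, where $n\neq 0$ is an
integer, if $ab+n$ is a square for all distinct $a,b\in S$. When $|S|=m$ one
speaks of a Diophantine $m$-tuple. Fermat's set $\{1,3,8,120\}$ is an example with
$n=1$, and Gibbs \cite{Gib} found examples with $m=6$. Put
\[ M_n=\sup\{|S| : \mbox{$S$ has the property $D(n)$}\}. \]
It is known that $M_n=3$ for $n\equiv 2\pmod 4$ \cite{Bro}, that $M_1=4$
\cite{HTZ} and that $M_{-1}=3$ \cite{BCM}. Lang's conjecture implies, through
\cite{CHM}, that $M_n$ is bounded.

The first unconditional estimates for general $n$ are due to Dujella \cite{D1}:
$M_n\le 32$ for $|n|\le 400$, and $M_n<267.81\log|n|(\log\log|n|)^2$ otherwise.
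In \cite{D2} he lowered them to $31$ and $15.476\log|n|$. For $|n|\to\infty$, Becker
and Murty \cite{BM} obtained $(2.6071+o(1))\log|n|$, and Yip \cite{Yip} obtained
$(2+o(1))\log|n|$.

A second line of work uses the factorization of $n$. Dujella and Luca \cite{DL}
showed that $M_{\pm p}<3\cdot 2^{168}$ for primes $p$. They also bounded $M_n$, for
squarefree $n$, in terms of the number $\omega(n)$ of prime factors. Recently
Dujella \cite{D3} proved $M_{\pm p}\le 2^{121}$, together with the same bound for sets
with the property $D(\pm p^r)$ whose elements are prime to $p$.

We treat both problems with one tool. For $2k$ distinct elements
$b_1,\dots,b_k$, $c_1,\dots,c_k$ of $S$ and any choice of signs, the determinant
\[ \det\Big(\pm\sqrt{b_ic_j+n}\,\Big)_{1\le i,j\le k} \]
is an integer. With all signs positive, it is nonzero and small. With signs
adapted to a prime $p\mid n$, it is divisible by a high power of $p$, and it is
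nonzero for suitable $k$. This is a form of the determinant method of
Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB}.

Following \cite{D1}, we count elements of different sizes separately. Let
\begin{align*}
M_n(X,Y)&=\sup\{|\{a\in S : X<a\le Y\}| : \mbox{$S$ has the property $D(n)$}\},\\
C_n&=M_n(0,n^2).
\end{align*}
It was shown in \cite{D1} that at most $21$ elements exceed $|n|^3$. Two new gap
principles, combined with the theorem of Bennett \cite{Ben} used there, reduce
both this number and the threshold.

\begin{theorem}\label{t1}
$M_n(n^2,\infty)\le 10$ for every nonzero integer $n$.
\end{theorem}

The number of elements stays bounded down to any exponent above $1/2$.

\begin{theorem}\label{t2}
For every nonzero integer $n$ and every positive integer $j$,
\[ M_n(|n|,n^2)\le 7,\qquad M_n\big(2|n|^{\frac12+\frac1{2j}},\,n^2\big)\le 2j+9. \]
\end{theorem}

For the remaining elements, the determinant takes the place of the sieve.

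\begin{theorem}\label{t3}
Let $n$ be a nonzero integer.

{\rm (a)} $C_n<\log_2|n|+20$.

{\rm (b)} If a prime $p$ divides $n$ exactly to an odd power, then
$C_n<4\,\frac{\log|n|}{\log p}+20$.

{\rm (c)} If $|n|$ is prime, then $C_n\le 10$.
\end{theorem}

A computation reported in \cite{D1} gives $C_n\le 5$ for $|n|\le 400$. Adding the
estimates, we arrive at the main result.

\begin{theorem}\label{t4}
If a prime $p$ divides $n$ exactly to an odd power, then
\[ M_n<4\,\frac{\log|n|}{\log p}+30. \]
Moreover,
\begin{align*}
M_n&<4\,\omega(n)+30 &&\mbox{for squarefree $n$},\\
M_n&\le 20 &&\mbox{for prime $|n|$},\\
M_n&\le 15 &&\mbox{for $0<|n|\le 400$},\\
M_n&<\log_2|n|+30 &&\mbox{for all $n\neq 0$}.
\end{align*}
\end{theorem}

The first inequality does not involve the number of prime factors. For instance,
$M_n\le 37$ whenever $n$ has a prime factor greater than $\sqrt{|n|}$.
In the last inequality $\log_2|n|<1.443\log|n|$ for $|n|>1$, so it also sharpens the
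asymptotic bound of \cite{Yip}.

Throughout, $S$ has the property $D(n)$ and $N=|n|$. We write
\[ \Delta(x)=\prod_{i<j}|x_i-x_j|,\qquad \beta_j=\binom{1/2}{j},\qquad
\Gamma_k=|\beta_0\beta_1\cdots\beta_{k-1}|. \]
Thus $\beta_j/\beta_{j-1}=(3-2j)/(2j)$, and $\Gamma_3=2^{-4}$, $\Gamma_4=2^{-8}$,
$\Gamma_5=5\cdot 2^{-15}$.

\section{Large elements}

We begin with the real estimate for the determinant. The nonvanishing is a
classical property of sign-regular kernels (see \cite{Kar}), and the proof below
gives it together with the upper bound.

\begin{lemma}\label{l1}
Let $k\ge 2$. Let $x_1,\dots,x_k$ be distinct reals and $y_1,\dots,y_k$ be distinct
reals such that $0<\mu\le 1+x_iy_j\le\nu$ for all $i,j$. Then
\[ 0<\Big|\det\big(\sqrt{1+x_iy_j}\,\big)\Big|\le
\Gamma_k\,\nu^{1/2}\mu^{-(k-1)(k-1/2)}\,\Delta(x)\Delta(y). \]
\end{lemma}

\pf
We may assume $x_1<\dots<x_k$. Put $L_j(t)=1+ty_j$, so that $\mu\le L_j\le\nu$ on
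$[x_1,x_k]$. For $\alpha\in\frac12+\Z$ let $D_\alpha(x;y)=\det(L_j(x_i)^\alpha)$.
Divide the $i$th row by $L_1(x_i)^\alpha$, take differences of consecutive rows,
and expand along the first column. The derivative of $(L_j/L_1)^\alpha$ is
$\alpha(y_j-y_1)L_j^{\alpha-1}L_1^{-\alpha-1}$, so we get
\begin{equation}\label{rec}
D_\alpha(x;y)=\alpha^{k-1}\prod_{j=2}^k(y_j-y_1)
\int W(\xi)\,D_{\alpha-1}(\xi;y_2,\dots,y_k)\,d\xi.
\end{equation}
Here the integral is over $x_i<\xi_i<x_{i+1}$ $(1\le i<k)$, and
\[ W(\xi)=\prod_{i=1}^kL_1(x_i)^\alpha\prod_{i=1}^{k-1}L_1(\xi_i)^{-\alpha-1}>0. \]
By induction on $k$, (\ref{rec}) shows that $D_\alpha(x;y)\neq 0$, with a sign that
does not depend on $x$.

The function $L_1^\alpha$ is monotonic. Hence either
$L_1(x_i)^\alpha\le L_1(\xi_i)^\alpha$ for all $i<k$, or
$L_1(x_{i+1})^\alpha\le L_1(\xi_i)^\alpha$ for all $i<k$. In both cases
$W\le\mu^{-(k-1)}\max L_1^\alpha$. The same row operations in a Vandermonde
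determinant give $\int\Delta(\xi)\,d\xi=\Delta(x)/(k-1)!$.

Now iterate (\ref{rec}). At step $s=0,1,\dots,k-1$ the order is $k-s$ and
$\alpha=\frac12-s$. The bound for $W$ is $\mu^{-(k-1)}\nu^{1/2}$ for $s=0$, and
$\mu^{3/2-k}$ for each $s\ge1$. The numerical factors multiply to
\[ \prod_{s=0}^{k-1}\frac{|\frac12-s|^{k-1-s}}{(k-1-s)!}=\Gamma_k. \]
\qed

This yields our first gap principle. For $k=3$ it is akin to Okazaki's gap
principle for simultaneous Pell equations (see \cite{BCMO}).

\begin{lemma}\label{l2}
Let $k\ge 2$, and let $b_1>\dots>b_k$ and $c_1>\dots>c_k$ be $2k$ distinct elements
of $S$, all at least $2\sqrt N$. Then
\[ \prod_{i=1}^k(b_ic_i)^{2i-3}<\kappa_k\,N^{k(k-1)},\qquad
\kappa_k=\Gamma_k^2\Big(\frac43\Big)^{(k-1)(2k-1)}. \]
We have $\kappa_k<4^{(k-1)^2}$ for all $k\ge2$, and $\kappa_k<1$ for $k=3,4,5$.
\end{lemma}

\pf
Take $x_i=1/b_i$ and $y_j=n/c_j$ in Lemma \ref{l1}. We may use
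$(\mu,\nu)=(1,\frac43)$ if $n>0$, and $(\mu,\nu)=(\frac34,1)$ if $n<0$. The number
\[ \det\big(\sqrt{b_ic_j+n}\,\big)=\prod_i(b_ic_i)^{1/2}\cdot
\det\big(\sqrt{1+x_iy_j}\,\big) \]
is a nonzero integer, so its square is at least $1$. Since
$\Delta(x)\Delta(y)<N^{k(k-1)/2}\prod_i(b_ic_i)^{1-i}$, the inequality follows.
The bounds for $\kappa_k$ come from $\Gamma_k\le1$, $2k-1\le 3(k-1)$ and the values of
$\Gamma_3,\Gamma_4,\Gamma_5$.
\qed

The second gap principle needs only five elements. It rests on the factorization
(\ref{opp}) below, which was used in \cite{DL,D3} at the prime dividing $n$. We use
it also at the divisors of the differences of the elements.

\begin{lemma}\label{l3}
If $N\ge 3$ and $N^2<a_1<\dots<a_5$ belong to $S$, then
\[ a_5>100\,a_1^3a_2^2a_3\,N^{-5}. \]
\end{lemma}

\pf
Let $R=\Z[X_1,\dots,X_5,Y]$, and fix square roots $\rho_{ij}=\rho_{ji}$ of
$X_iX_j+Y$ for $i\neq j$. For disjoint pairs $\{i,k\}$, $\{j,l\}$ we have
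\begin{equation}\label{opp}
(\rho_{ij}\rho_{kl}-\rho_{il}\rho_{kj})(\rho_{ij}\rho_{kl}+\rho_{il}\rho_{kj})
=Y(X_i-X_k)(X_j-X_l).
\end{equation}
There are $15$ unordered choices of two disjoint pairs. Let $F^-$ be the product of
the $15$ differences in (\ref{opp}), and $F^+$ the product of the $15$ sums. With
$\delta=\prod_{i<j}(X_j-X_i)$ we have $F^+F^-=\pm Y^{15}\delta^3$. Each set of four
indices gives three products $U,V,W$ of the form $\rho_{ij}\rho_{kl}$. It
contributes $(U+V)(U+W)(V+W)$ to $F^+$ and $\pm(U-V)(U-W)(V-W)$ to $F^-$.

We claim that $F^-/(Y^5\delta)$ is integral over $R$. Since $R$ is factorial and
$F^-$ is integral, it suffices to show that $v(F^-)\ge v(Y^5\delta)$ for every
extension $v$ of the $\pi$-adic valuation, where $\pi=Y$ or $\pi=X_i-X_k$.
For such $v$, the number $2$ and all $\rho_{ij}$ are units.

Let $\pi=Y$. For each set of four indices, the residues of $U,V,W$ agree up to
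sign, so two of them are equal. The corresponding sum is a unit, and by
(\ref{opp}) the difference has valuation $v(Y)$. Thus $v(F^-)\ge 5v(Y)$.

Let $\pi=X_i-X_k$. The three quotients $\rho_{ij}/\rho_{kj}$ with $j\neq i,k$ have
residues $\pm1$, so the residues agree for two indices $j,l$. For these, the sum
in (\ref{opp}) is a unit and the difference has valuation $v(\pi)$. This proves
the claim.

The ten polynomials $X_iX_j+Y$ are pairwise nonassociated irreducibles, so the
squarefree monomials in the $\rho_{ij}$ form a basis of $R[\rho_{ij}]$ over $R$. We
may therefore specialize $X_i$ to $a_i$, $Y$ to $n$, and $\rho_{ij}$ to
$r_{ij}=\sqrt{a_ia_j+n}>0$. Then $F^-/(Y^5\delta)$ becomes a nonzero rational number
which is integral over $\Z$. Hence $|F^-|\ge N^5\Delta(a)$. As
$(U+V)(U+W)(V+W)\ge 8UVW$, we obtain
\[ 2^{15}\prod_{i<j}r_{ij}^3\le F^+\le N^{10}\Delta(a)^2
<N^{10}a_2^2a_3^4a_4^6a_5^8. \]
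Finally $r_{ij}^2>0.97\,a_ia_j$, so the left side exceeds $10^4(a_1\cdots a_5)^6$.
\qed

An upper bound for the gaps comes from the following theorem.

\begin{theorem}[\cite{Ben}]\label{tB}
Let $h_0<h_1<h_2$ be integers, one of them zero, and let $L>\max|h_i|^9$ be an
integer. Put $G=h_2-h_0$, $g=\max(h_1-h_0,\,h_2-h_1)$, $\gamma=G^2g^2/(G+g)$ and
\[ \lambda=1+\frac{\log(33L\gamma)}{\log\big(1.7L^2\prod_{i<j}(h_i-h_j)^{-2}\big)}. \]
Then, for all integers $p_0,p_1,p_2$ and $q>0$,
\[ \max_i\Big|\sqrt{1+\frac{h_i}{L}}-\frac{p_i}{q}\Big|>(130L\gamma)^{-1}q^{-\lambda}. \]
\end{theorem}

The next lemma is the argument of \cite[Lemma 2]{D1} with other parameters.

\begin{lemma}\label{l4}
Let $N\ge3$, and let $N^2<a<b<c<d$ belong to $S$. If $c>10^4a^2b^{15}$, then $d<c^{31}$.
\end{lemma}

\pf
From $N^2<a<b$ and the hypothesis on $c$ we get
\begin{equation}\label{size}
10ab^6N^9<10a^{11/2}b^6<c^{23/34},\qquad 65a^2b^6N^4<65a^4b^6<c^{10/17}.
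\end{equation}
Apply Theorem \ref{tB} with $\{h_0,h_1,h_2\}=\{0,na,nb\}$ and $L=abc>(Nb)^9$. Here
$\gamma\le b^3N^3/2$, and by (\ref{size})
\[ 2-\lambda=\frac{\log\big(1.7c/(33ab(b-a)^2N^6\gamma)\big)}
{\log\big(1.7c^2/((b-a)^2N^6)\big)}
>\frac{\log\big(c/(10ab^6N^9)\big)}{2\log c}>\frac{11}{68}. \]

Let $s,t,x,y,z$ be the positive square roots of $ac+n$, $bc+n$, $ad+n$, $bd+n$,
$cd+n$, and let $q=abz$. Then
\[ \frac{sbx}{q}=\sqrt{1+\frac{nb}{L}}\,\sqrt{1+\frac{n(c-a)}{az^2}},\qquad
\frac{tay}{q}=\sqrt{1+\frac{na}{L}}\,\sqrt{1+\frac{n(c-b)}{bz^2}}. \]
All four radicands lie between $0.9$ and $1.1$. So these fractions approximate
$\sqrt{1+nb/L}$ and $\sqrt{1+na/L}$ with error less than $cN/(az^2)=ab^2cN/q^2$.
Theorem \ref{tB} and (\ref{size}) now give
\[ q^{11/68}<q^{2-\lambda}<130L\gamma\cdot ab^2cN\le 65a^2b^6N^4c^2<c^{44/17}. \]
Thus $q<c^{16}$, and $cd=z^2-n<q^2<c^{32}$.
\qed

\noindent{\sc Proof of Theorem \ref{t1}.}\,\,
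The values of $M_{\pm1}$ and $M_{\pm2}$ quoted in the introduction let us assume
$N\ge3$. Suppose that $N^2<a_1<\dots<a_{11}$ belong to $S$, and put
$\ell_i=\log a_i$. Since $\ell_1>2\log N$, Lemma \ref{l3} gives
\[ \ell_5>3\ell_2+\tfrac12\ell_1+\log 100. \]
Lemma \ref{l2} with $k=3$ and $(c_1,c_2,c_3)=(a_3,a_2,a_1)$ gives
\[ \ell_6>\ell_5+3\ell_4-\ell_3+\ell_2,\qquad \ell_7>\ell_6+3\ell_5-\ell_3+\ell_2. \]
Therefore
\[ \ell_7>4\ell_5+3\ell_2>15\ell_2+2\ell_1+4\log100. \]
Lemma \ref{l4}, applied to $a_1,a_2,a_7,a_{11}$, shows that $\ell_{11}<31\ell_7$.

Next use Lemma \ref{l2} for $k=3,4,5$ with $(b_i)=(a_{k+6},\dots,a_7)$ and
$(c_i)=(a_k,\dots,a_1)$. We have
$\prod_{i\ge2}c_i^{2i-3}>N^{2(k-1)^2}\ge N^{k(k-1)}$ and $\ell_k\le\ell_5<\ell_7/4$.
Hence
\begin{align*}
\ell_9&>\ell_8+3\ell_7-\ell_3>3.75\,\ell_7,\\
\ell_{10}&>\ell_9+3\ell_8+5\ell_7-\ell_4>11.5\,\ell_7,\\
\ell_{11}&>\ell_{10}+3\ell_9+5\ell_8+7\ell_7-\ell_5>34.5\,\ell_7.
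\end{align*}
The two bounds for $\ell_{11}$ are incompatible.
\qed

\section{Small elements}

Suppose that $T\ge 2\sqrt N$ and that $2k$ elements of $S$ lie in $[T,N^2]$. The
exponents $2i-3$ with $2\le i\le k$ add up to $(k-1)^2$, so Lemma \ref{l2} gives
\begin{equation}\label{small}
T^{2(k-1)^2}<\kappa_k\,N^{k(k-1)+4}.
\end{equation}

\noindent{\sc Proof of Theorem \ref{t2}.}\,\,
For $k=4$ and $T=N+1$, inequality (\ref{small}) would give $(N+1)^{18}<N^{16}$. This
proves the first bound.

Now take $k=j+5$ and $T=2N^{\frac12+\frac1{2j}}$. Since $\kappa_k<4^{(k-1)^2}$,
inequality (\ref{small}) would give
\[ (k-1)^2\Big(1+\frac1j\Big)<k(k-1)+4. \]
This says $(j+4)^2<j(j+8)$, which is false. So there are at most $2k-1=2j+9$
elements in the range.
\qed

\section{Very small elements}

For elements near $\sqrt N$ the saving has to come from the Vandermonde factors in
Lemma \ref{l1}.

\begin{lemma}\label{l5}
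Let $k\ge5$, $0<x_1<\dots<x_k\le1$, $0<y_1<\dots<y_k\le 1$, and
$D=\det(\sqrt{1+x_iy_j}\,)$. Then
\[ 0<|D|<4^{-(k-1)^2},\qquad |D|\prod_{i=2}^k(x_iy_i)^{-1/2}<4^{-(k-2)^2}. \]
\end{lemma}

\pf
Lemma \ref{l1} gives $0<|D|\le\sqrt2\,\Gamma_k\Delta(x)\Delta(y)$. The monic
Chebyshev polynomial of degree $i\ge1$ for $[0,1]$ is bounded there by $2^{1-2i}$.
Writing the Vandermonde determinant with these polynomials and applying Hadamard's
inequality, we get $\Delta(x)\le k^{k/2}2^{-(k-1)^2}$. Since $x_i-x_1\le\sqrt{x_i}$, also
\[ \Delta(x)\prod_{i=2}^kx_i^{-1/2}\le\Delta(x_2,\dots,x_k)\le k^{k/2}2^{-(k-2)^2}. \]
The same bounds hold for $y$.

It remains to check that $\sqrt2\,\Gamma_kk^k<1$. This holds for $k=5$. Passing
from $k$ to $k+1$ multiplies the left side by less than $3(k+1)|\beta_k|$, a
decreasing sequence which equals $63/128$ at $k=5$.
\qed

We turn to the $p$-adic estimate. For $k=2$ it amounts to the congruence between
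products of opposite square roots used in \cite{DL,D3}. Let $v_p$ be the $p$-adic
valuation.

\begin{lemma}\label{l6}
Let $p$ be an odd prime, and write $v_p(n)=2h+f$ with integers $h\ge0$, $f\ge1$. Let
$k$ be a positive integer such that
\begin{equation}\label{adm}
v_p(j)<f\,(|j-k|+1)\quad\mbox{for all $j\ge1$}.
\end{equation}
Let $b_1,\dots,b_k,c_1,\dots,c_k$ be distinct elements of $S$, none divisible by
$p^{h+1}$. Then, for a suitable choice of signs, $\det(\pm\sqrt{b_ic_j+n}\,)$ is a
nonzero multiple of $p^{fk(k-1)/2}$.
\end{lemma}

\pf
Put $x_i=p^h/b_i$, $y_j=p^h/c_j$ and $\varepsilon=n/p^{2h}$. These numbers and all
$\beta_s$ lie in $\Z_p$, and $v_p(\varepsilon)=f$. Fix square roots of the $b_i$ and
$c_j$ in a finite extension of $\Q_p$, and define
\[ r_{ij}=\sqrt{b_i}\sqrt{c_j}\,\sum_{s\ge0}\beta_s\varepsilon^sx_i^sy_j^s. \]
Then $r_{ij}^2=b_ic_j+n$, so $r_{ij}$ is one of the two integer square roots of
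$b_ic_j+n$. By the Cauchy--Binet formula,
\begin{equation}\label{cb}
\det(r_{ij})=\prod_i\sqrt{b_i}\sqrt{c_i}\;\sum_J\Big(\prod_{s\in J}\beta_s\varepsilon^s\Big)
\det(x_i^s)_{s\in J}\,\det(y_j^s)_{s\in J},
\end{equation}
where $J$ runs over the sets of $k$ nonnegative integers. Every term has valuation
at least $fk(k-1)/2$, which proves the divisibility.

The product of the two determinants in a term of (\ref{cb}) is divisible in $\Z_p$
by $\Delta(x)\Delta(y)\neq0$, and it equals $\pm\Delta(x)\Delta(y)$ for
$J=\{0,\dots,k-1\}$. So the sum is nonzero, having a unique term of least
valuation, once we show that
\begin{equation}\label{cut}
v_p(\beta_{s'}\varepsilon^{s'})>v_p(\beta_s\varepsilon^s)\quad\mbox{for $0\le s<k\le s'$}.
\end{equation}
We have $\beta_{s'}/\beta_s=\prod_{s<j\le s'}(3-2j)/(2j)$. Let $t=v_p(j_0)$ be the
largest valuation of an integer in $(s,s']$. Both $j_0$ and $k$ lie in this interval,
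so (\ref{adm}) gives $t<f(s'-s)$. For each of $p,p^2,\dots,p^t$, the number of its
multiples among the denominators $2j$ exceeds the number among the numerators
$3-2j$ by at most one. Hence $v_p(\beta_{s'}/\beta_s)\ge-t>-f(s'-s)$, which is
(\ref{cut}).
\qed

\noindent{\sc Proof of Theorem \ref{t3}.}\,\,
As $C_n\le5$ for $N\le400$, we assume $N>400$. Put $\Lambda=\log_2N$, so that $\Lambda>8$.

(a) In each range below, let $S$ have $2k$ or $2k+1$ elements. We divide $2k$ of them
into two groups $b_i$ and $c_j$ of equal size, and apply Lemma \ref{l5} to the integer
$\det(\sqrt{b_ic_j+n}\,)$. The resulting bounds for $k$ are trivial if $k\le4$, so we
may assume $k\ge5$.

Let $n>0$. In the range $[1,\sqrt n\,]$ take $x_i=b_i/\sqrt n$ and $y_j=c_j/\sqrt n$.
The determinant is $n^{k/2}D$, so $1<n^{k/2}4^{-(k-1)^2}$. Hence $4(k-1)^2<k\Lambda$,
and $k<\Lambda/4+2$.

In the range $(\sqrt n,n^2]$ take $x_i=\sqrt n/b_i$ and $y_j=\sqrt n/c_j$. These are at
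least $n^{-3/2}$. The determinant is $n^{k/2}D\prod_i(x_iy_i)^{-1/2}$, so
$1<n^{(k+3)/2}4^{-(k-2)^2}$. Since $(k-2)^2>(k+3)(k-7)$, we get $k<\Lambda/4+7$. The two
ranges together contain fewer than $\Lambda+20$ elements.

Let $n<0$. At most one element is $\le\sqrt N$, and by Theorem \ref{t2} at most seven
lie in $(N,N^2]$. In the range $(\sqrt N,N]$ we form the groups so that $b_i<c_j$
for all $i,j$. The function $\phi(a)=(a-\sqrt N)/(a+\sqrt N)$ is positive and
increasing there. Put $\theta=\max_i\phi(b_i)$, $x_i=\phi(b_i)/\theta$ and
$y_j=\theta/\phi(c_j)$. Then $x_i,y_j\in(0,1]$ and
\[ b_ic_j-N=\tfrac12(b_i+\sqrt N)(c_j-\sqrt N)(1+x_iy_j). \]
The factor in front of $1+x_iy_j$ is less than $N^2$. Hence $1<N^k4^{-(k-1)^2}$ and
$k<\Lambda/2+2$. This gives $C_n<\Lambda+13$.

\medskip
(b) Put $w=\log N/\log p$. If $p\le13$, then $\Lambda<4w$ and (a) suffices. Let
$p\ge17$ and $v_p(n)=2h+1$. At most one element of $S$ is divisible by $p^{h+1}$,
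since two such elements $a,b$ would make $v_p(ab+n)$ odd. We set that element aside
and use Lemma \ref{l6} with $f=1$. Condition (\ref{adm}) now reads $v_p(j)\le|j-k|$.

Suppose first that $2w+7\le p^2$. Let $k$ be the least integer $\ge2w+3$ that is not
divisible by $p$. Then $k<2w+5\le p^2-2$. Condition (\ref{adm}) holds, because
$j\neq k$ if $v_p(j)=1$, and $j-k\ge p^s-p^2+2\ge s$ if $v_p(j)=s\ge2$. If $2k$ of the
remaining elements were at most $N$, the entries of the determinant would be at
most $N$ in absolute value. Lemma \ref{l6} and Hadamard's inequality would give
\[ p^{k(k-1)/2}\le k^{k/2}N^k, \]
that is, $k\le 2w+1+\log_pk<2w+3$. This contradicts the choice of $k$. By Theorem
\ref{t2},
\[ C_n\le(2k-1)+1+7<4w+17. \]

Suppose next that $2w+7>p^2$. Then $w>141$ and $p<0.3w$. Let $q=p^t$ be the largest
power of $p$ not exceeding $0.3w$. Choose an integer $k\in[1.7w,2w]$ with
$2k\equiv1\pmod q$. To verify (\ref{adm}), let $v_p(j)=s\ge1$.
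If $s\le t$, then $|j-k|\ge(p^s-1)/2\ge s$. If $s=t+1$, then $|j-k|\ge(q-1)/2\ge s$.
If $s\ge t+2$, then $j\ge p^2q>5.1w>2k$, so $j-k>j/2\ge s$.

If $2k$ of the remaining elements were at most $2N^{3/4}$, we would get
\[ p^{k(k-1)/2}\le(5kN^{3/2})^{k/2}, \]
and so $k\le1.5w+1+\log_p(10w)<1.7w$, again a contradiction. Theorem \ref{t2} with
$j=2$ gives
\[ C_n\le(2k-1)+1+13\le4w+13. \]

\medskip
(c) Let $N=p$. As in (b), at most one element is divisible by $p$. Suppose that ten
other elements are at most $N^2$. By Theorem \ref{t2}, three of them are at most $N$,
and we place these among the $b_i$. Lemma \ref{l6} with $k=5$ and Hadamard's
inequality give
\begin{equation}\label{prime}
N^{10}\le(6N^3)^{3/2}\cdot5N^4<74N^{17/2}.
\end{equation}
This is false for $N>400$.
\qed

\begin{remark}
{\rm Let $N=p^r>400$ with $p$ odd, and suppose that no element of $S$ is divisible by
$p$. Condition (\ref{adm}) holds for $k=5$ and $f=r$, since $v_p(j)\le|j-5|$ except when
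$p=j=5$, and in that case $r\ge 2$. So ten elements $\le N^2$ again lead to
(\ref{prime}), and Theorem \ref{t1} gives $|S|\le19$. The bound in \cite{D3} is
$2^{121}$.}
\end{remark}

\noindent{\sc Proof of Theorem \ref{t4}.}\,\,
Theorem \ref{t1} gives $M_n\le C_n+10$. Together with Theorem \ref{t3} and the bound
$C_n\le5$ for $N\le400$, this proves every assertion except the one on squarefree
$n$. If $n$ is squarefree and $N>1$, its largest prime factor $p$ satisfies
$N\le p^{\omega(n)}$, and the first inequality of the theorem applies. The case
$N=1$ is covered by the bound $15$.
\qed

\section{Concluding remarks}

The main conjecture, that $M_n$ is bounded, is not settled here. Two restrictions
in our results mark where it begins. If $S$ has the property $D(n)$, then $dS$ has
the property $D(nd^2)$. Taking for $d$ a large prime, we see that the first
inequality of Theorem \ref{t4}, without the condition on the exponent of $p$, would
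give $M_n\le38$ for all $n$. The same scaling shows, as observed in \cite{D1}, that a
uniform bound for the number of elements below $|n|^{1/2+\varepsilon}$ would also prove
the conjecture. Theorems \ref{t1} and \ref{t2} bound the number of elements above
$2|n|^{1/2+\varepsilon}$ by $O(1/\varepsilon)$ for $0<\varepsilon\le1$.

The obstacle in our method is the choice of signs. They can be adapted to the real
place or to one prime, but we do not know how to use many primes in one
determinant. For this reason our bound for general $n$ is still logarithmic. We do
not claim that this order is the limit of present methods. The recent improvement
of the square-root bound for Paley graphs \cite{Pal} should lead, through the larger
sieve, to a smaller order as $|n|\to\infty$. Such a bound would still grow with $|n|$,
whereas Theorem \ref{t4} gives a constant whenever a prime $p\ge|n|^{\varepsilon}$ divides
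$n$ exactly to an odd power.

\begin{thebibliography}{99}
\small

\bibitem{BM} R. Becker and M. R. Murty, {\it Diophantine $m$-tuples with the property
$D(n)$}, Glas. Mat. Ser. III {\bf 54} (2019), 65--75.

\bibitem{Ben} M. A. Bennett, {\it On the number of solutions of simultaneous Pell
equations}, J. Reine Angew. Math. {\bf 498} (1998), 173--199.

\bibitem{BCMO} M. A. Bennett, M. Cipu, M. Mignotte and R. Okazaki, {\it On the number
of solutions of simultaneous Pell equations II}, Acta Arith. {\bf 122} (2006),
407--417.

\bibitem{BP} E. Bombieri and J. Pila, {\it The number of integral points on arcs and
ovals}, Duke Math. J. {\bf 59} (1989), 337--357.

\bibitem{BCM} N. C. Bonciocat, M. Cipu and M. Mignotte, {\it There is no Diophantine
$D(-1)$-quadruple}, J. London Math. Soc. {\bf 105} (2022), 63--99.

\bibitem{Bro} E. Brown, {\it Sets in which $xy+k$ is always a square}, Math. Comp.
{\bf 45} (1985), 613--620.

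\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, {\it Uniformity of rational
points}, J. Amer. Math. Soc. {\bf 10} (1997), 1--35.

\bibitem{D1} A. Dujella, {\it On the size of Diophantine $m$-tuples}, Math. Proc.
Cambridge Philos. Soc. {\bf 132} (2002), 23--33.

\bibitem{D2} A. Dujella, {\it Bounds for the size of sets with the property $D(n)$},
Glas. Mat. Ser. III {\bf 39} (2004), 199--205.

\bibitem{D3} A. Dujella, {\it Prime-power Diophantine tuples}, arXiv:2609.03448.

\bibitem{DL} A. Dujella and F. Luca, {\it Diophantine $m$-tuples for primes}, Int.
Math. Res. Not. (2005), no. 47, 2913--2940.

\bibitem{Gib} P. Gibbs, {\it Some rational Diophantine sextuples}, Glas. Mat. Ser. III
{\bf 41} (2006), 195--203.

\bibitem{HTZ} B. He, A. Togb\'e and V. Ziegler, {\it There is no Diophantine
quintuple}, Trans. Amer. Math. Soc. {\bf 371} (2019), 6665--6709.

\bibitem{HB} D. R. Heath-Brown, {\it The density of rational points on curves and
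surfaces}, Ann. of Math. {\bf 155} (2002), 553--595.

\bibitem{Kar} S. Karlin, {\it Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{Yip} C. H. Yip, {\it Improved upper bounds on Diophantine tuples with the
property $D(n)$}, arXiv:2406.00840.

\bibitem{Pal} {\it Breaking the square-root barrier for Paley cliques and bilinear
character sums}, preprint, arXiv:2612.36673.

\end{thebibliography}

\end{document}
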